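# Variational description of the Lyapunov dimension via adapted metrics on the phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the growth of volumes under linear cocycles in Hilbert spaces, assuming neither invertibility nor compactness. First, we construct one sequence of adapted metrics on the Hilbert space itself in which the Liouville trace formula recovers the uniform growth rate of $d$-volumes for every real $d>0$. It therefore recovers all uniform Lyapunov exponents and the Lyapunov dimension. Next, we determine when the metrics can be taken equivalent to the standard one. This is always possible in discrete time. In continuous time it is possible exactly when the cocycle is quasi-dissipative in some equivalent metric. These results strengthen the variational principle of Anikushin and settle a question raised by him. The same sequence also recovers the Lyapunov spectrum of every ergodic measure. Finally, we show that the trace formula in equivalent metrics is sharp for a general class of delay equations.

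## 1. Introduction

This paper concerns the computation of uniform volume growth for a linear cocycle $\Xi$ in a Hilbert space $\mathbb H$ over a dynamical system $(\mathcal Q,\vartheta)$. For real $d>0$, the growth of $d$-volumes is measured by a number $\omega_d(\Xi)$. Its values at integers encode the uniform Lyapunov exponents. The threshold past which $\omega_d(\Xi)<1$ is the Lyapunov dimension, which is used to bound the dimension of attractors [15].

The standard tool for estimating $\omega_d(\Xi)$ is the Liouville trace formula. A family $P=\{P(q)\}$ of inner products on $\mathbb H$ has trace numbers $\beta_1^P(q)\ge\beta_2^P(q)\ge\dots$, and for $d=m+\theta$ the formula gives
$$
\ln\omega_d(\Xi)\le\sup_{q\in\mathcal Q}\big[\beta_1^P(q)+\dots+\beta_m^P(q)+\theta\beta^P_{m+1}(q)\big].\tag{1.1}
$$
We ask whether (1.1) can be made sharp by varying $P$.

For invertible cocycles in finite dimensions over a compact base, the answer is positive. This is due to Kawan, Matveev, and Pogromsky [10], who built on the work of Bochi [7] and of Bochi and Navas [8]. Their metrics are barycentres of the pullbacks of a fixed metric. Recently, Matveev and Pogromsky [13] used this method to characterize the contraction of $d$-volumes for ODEs. Invertibility enters because the pullback of a metric under a noninvertible mapping may be degenerate.

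In infinite dimensions, the closest result known to us is that of Anikushin [4, Theorem 3.1]. For each integer $m$, he expresses $\ln\omega_m(\Xi)$ as an infimum of infinitesimal exponents over metrics on the exterior power $\mathbb H^{\wedge m}$. He assumes that the base has a compact attractor and that the $m$-fold compound cocycle is uniformly quasi-compact. His metrics depend on $m$, need not be coercive, and need not come from a metric on $\mathbb H$. Thus they do not show that (1.1) is sharp, and in general they determine the Lyapunov dimension only up to an error less than one. At the end of [4, Section 3], he asks whether (1.1) and its discrete-time analogue are sharp within the class of equivalent metrics on $\mathbb H$.

We remove both hypotheses of his theorem, extend it to all real $d$ using metrics on $\mathbb H$ that do not depend on $d$, and answer the question for both types of time.

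We take the geometric averaging of pullbacks from [7, 8, 10] and the time averaging of quadratic forms from the Lyapunov metrics used in [4]. Two further ingredients are needed. The first is a regularization of degenerate pullbacks that is compatible with the dynamics. The second is a passage from one small time step to the infinitesimal level that requires nothing of the generator. It works because geometric means preserve the property of dominating one's own time average.

The paper is organized as follows.

In Section 2, we introduce trace numbers and prove (1.1) for a class of possibly noncoercive metrics, which we call observable. We also relate them to the metrics on exterior powers from [4].

In Section 3, we construct the adapted metrics. Theorem 3.1 bounds their trace numbers by finite-time Lyapunov exponents, at every point and for all $d$ at once, with an explicit error.

In Section 4, we prove the main results. Theorem 4.1 shows that (1.1) is sharp for every uniformly continuous cocycle. In discrete time its metrics are equivalent, so the answer to Anikushin's question is positive. In continuous time, Theorem 4.2 shows that the answer is positive if and only if $\beta_1^P$ is bounded from above for at least one equivalent metric. This condition can fail even for compact semigroups, see Example 4.1. Theorem 4.3 treats ergodic measures.

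In Section 5, we verify the condition of Theorem 4.2 for delay equations in $\mathbb R^n$.

In Appendix A, we collect the required properties of operator geometric means.

## 2. Trace numbers and observable metrics for cocycles in Hilbert spaces

Let time range over $\mathbb Z_+$ or $\mathbb R_+$. Let $\vartheta$ be a continuous dynamical system on a metric space $\mathcal Q$, and let $\mathbb H$ be a real or complex separable Hilbert space. Throughout, $\Xi$ is a *uniformly continuous linear cocycle* in the sense of [4]. That is, the operators $\Xi^t(q)\in\mathcal L(\mathbb H)$ are strongly continuous in $(t,q)$, satisfy $\Xi^0(q)=I$ and $\Xi^{t+s}(q)=\Xi^t(\vartheta^sq)\Xi^s(q)$, and have the following properties:

**(UC1)** for each $t$, the mapping $q\mapsto\Xi^t(q)$ is norm continuous;

**(UC2)** $\sup_{t\le1}\sup_q\|\Xi^t(q)\|<\infty$.

We write a real number $d>0$ as $d=m+\theta$ with an integer $m\ge0$ and $\theta\in(0,1]$, and put
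$$
\sum_{j\le d}a_j:=a_1+\dots+a_m+\theta a_{m+1}=(1-\theta)\sum_{j\le m}a_j+\theta\sum_{j\le m+1}a_j.\tag{2.1}
$$
Indices are assumed not to exceed $\dim\mathbb H$. Beyond this value, singular values are set to $0$ and trace numbers to $-\infty$, and there is nothing to prove.

Let $\sigma_1(L)\ge\sigma_2(L)\ge\dots$ be the singular values of $L\in\mathcal L(\mathbb H)$, defined by the max–min formula, and let $\ln\omega_d(L):=\sum_{j\le d}\ln\sigma_j(L)$. By [4, Lemma 3.1] or [15, Chapter V],
$$
\omega_m(L)^2=\|L^{\wedge m}\|^2=\sup\det\big[\langle L\xi_i,L\xi_j\rangle\big]_{i,j=1}^m,\tag{2.2}
$$
where the supremum is over orthonormal systems. In particular, $\omega_d$ is submultiplicative, and we may define
$$
\ln\omega_d(\Xi):=\lim_{t\to\infty}\frac1t\sup_{q}\ln\omega_d(\Xi^t(q)),\qquad \dim_{\rm L}\Xi:=\inf\{d>0\mid\omega_d(\Xi)<1\}.
$$
The *uniform Lyapunov exponents* are determined by $\lambda_1(\Xi)+\dots+\lambda_m(\Xi)=\ln\omega_m(\Xi)$.

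Let $\mathfrak F$ be the Banach space of bounded norm-continuous mappings from $\mathcal Q$ to the bounded self-adjoint operators on $\mathbb H$, ordered pointwise. We write $X(q)[\xi]:=\langle X(q)\xi,\xi\rangle$. The *pullbacks*
$$
S_tX(q):=\Xi^t(q)^*X(\vartheta^tq)\,\Xi^t(q)
$$
form a semigroup of bounded order-preserving operators on $\mathfrak F$.

A *metric* is an element $P\in\mathfrak F$ such that $P(q)[\xi]>0$ for all $q$ and all $\xi\ne0$. It is *equivalent* if $P\ge cI$ for some $c>0$. It is *observable* if $P\ge cS_1I$ for some $c>0$, so that it controls the standard norm one unit of time later. By (UC2), equivalent metrics are observable.

For quadratic forms $X,Y$ on a vector space, with $Y$ positive definite, we put
$$
\chi_j(X|Y):=\sup_{\dim\mathbb L=j}\ \min_{0\ne\xi\in\mathbb L}\frac{X[\xi]}{Y[\xi]}.
$$
Suppose that $X\ge0$ and $Y\ge0$ are bounded operators and $Y$ is invertible. Applying (2.2) to $X^{1/2}Y^{-1/2}$ gives
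$$
X^{\wedge m}\le c\,Y^{\wedge m}\quad\Longleftrightarrow\quad\prod_{j\le m}\chi_j(X|Y)\le c.\tag{2.3}
$$
We also use the standard fact that $0\le X\le Y$ implies $X^{\wedge m}\le Y^{\wedge m}$.

In continuous time, a metric $P$ is called *regular* if it comes with dense subspaces $\mathcal N(q)\subset\mathbb H$ such that

**(R1)** $\Xi^t(q)\mathcal N(q)\subset\mathcal N(\vartheta^tq)$ for all $t$ and $q$;

**(R2)** for $\xi\in\mathcal N(q)$, the function $t\mapsto S_tP(q)[\xi]$ is absolutely continuous on finite intervals and has a right derivative at $0$, denoted by $2B_P(q)[\xi]$.

The quadratic form $B_P(q)$ is the *curvature form* of [4]. We call $P$ *strongly regular* if $\mathcal N(q)=\mathbb H$ for all $q$ and $B_P\in\mathfrak F$.

In continuous time, $\mathfrak P$ denotes the class of regular observable metrics, and $\mathfrak P_{\rm eq}\subset\mathfrak P$ denotes the class of regular equivalent metrics. In discrete time, both symbols denote the class of all equivalent metrics. The *trace numbers* of $P\in\mathfrak P$ are
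$$
\beta_j^P(q):=\begin{cases}\chi_j\big(B_P(q)\,|\,P(q)\big),\ \text{computed on }\mathcal N(q),&\text{in continuous time},\\[2pt] \tfrac12\ln\chi_j\big(S_1P(q)\,|\,P(q)\big)&\text{in discrete time}.\end{cases}
$$
We denote the right-hand side of (1.1) by
$$
\Lambda_d(P):=\sup_{q\in\mathcal Q}\sum_{j\le d}\beta_j^P(q).
$$

In discrete time, the numbers $e^{\beta_j^P(q)}$ are the singular values of $\Xi^1(q)$ acting from $(\mathbb H,P(q))$ to $(\mathbb H,P(\vartheta^1q))$. In continuous time, the eigenvalues of $B_P(q)$ relative to $P(q)$ on a finite-dimensional subspace of $\mathcal N(q)$ increase to $\beta_j^P(q)$ as the subspace grows. Hence Ky Fan's maximum principle for matrices gives
$$
\sum_{j\le m}\beta_j^P(q)=\sup\sum_{i=1}^mB_P(q)[e_i],\tag{2.4}
$$
where the supremum is over $P(q)$-orthonormal systems in $\mathcal N(q)$. Thus our trace numbers agree with those of [4, Section 4].

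We first show that (1.1) does not require coercivity.

**Proposition 2.1.** *For any $P\in\mathfrak P$ there is $C\ge1$ such that*
$$
\omega_d(\Xi^{t+1}(q))\le C^d\,e^{t\Lambda_d(P)}\qquad\text{for all } d>0,\ t>0,\ q\in\mathcal Q.\tag{2.5}
$$
*In particular, $\ln\omega_d(\Xi)\le\Lambda_d(P)$. If $u:=\sum_{j\le d}\beta^P_j$ is Borel and bounded from above, then $t\Lambda_d(P)$ in (2.5) can be replaced by $\int_0^tu(\vartheta^sq)\,ds$, or by $\sum_{s=0}^{t-1}u(\vartheta^sq)$ in discrete time.*

*Proof.* Let $cS_1I\le P\le c'I$ with $0<c\le c'$, and put $C:=(c'/c)^{1/2}$. In discrete time, write
$$
\Xi^{t+1}(q)=\big[\Xi^1(\vartheta^tq)P(\vartheta^tq)^{-1/2}\big]\,\big[P(\vartheta^tq)^{1/2}\Xi^t(q)P(q)^{-1/2}\big]\,P(q)^{1/2}.
$$
The outer factors have norms at most $c^{-1/2}$ and $(c')^{1/2}$. The middle factor is a product of $t$ one-step operators, so the submultiplicativity of $\omega_d$ gives the statement.

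In continuous time, we may assume that $\omega_{m+1}(\Xi^{t+1}(q))>0$. For each $k\in\{m,m+1\}$ separately, choose orthonormal vectors $\xi_1,\dots,\xi_k\in\mathcal N(q)$ whose images under $\Xi^{t+1}(q)$ are linearly independent. Let $g_k(s)$ be their Gram determinant with respect to $S_sP(q)$, with $g_0:=1$. Then $g_k$ is positive and absolutely continuous on $[0,t]$.

By Jacobi's formula, the right derivative of $\frac12\ln g_k$ at $s$ is the trace of $B_P(\vartheta^sq)$ relative to $P(\vartheta^sq)$ on the span of the vectors $\Xi^s(q)\xi_i$. Hence (2.1) and (2.4) give
$$
\frac12\frac{d}{ds}\ln\big(g_m^{1-\theta}g_{m+1}^\theta\big)\le u(\vartheta^sq)\le\Lambda_d(P)\qquad\text{for almost all } s\in[0,t].
$$
Moreover, $g_k(0)\le(c')^k$ and $g_k(t)\ge c^k\det[\langle\Xi^{t+1}(q)\xi_i,\Xi^{t+1}(q)\xi_j\rangle]$. We integrate and take the supremum over both systems. The conclusion follows from (2.2) and the density of $\mathcal N(q)$. ∎

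Let us now recall the setting of [4, Theorem 3.1], where time is continuous. Put $\Xi_m^t(q):=\Xi^t(q)^{\wedge m}$. Consider a bounded continuous family $\mathfrak m=\{\mathfrak m_q\}$ of inner product norms on $\mathbb H^{\wedge m}$. Let $a(t)$ be the supremum over $q$ of the norm of $\Xi_m^t(q)$ from $\mathfrak m_q$ to $\mathfrak m_{\vartheta^tq}$. The class $\mathfrak N(\Xi_m)$ consists of the families for which $\lim t^{-1}\ln a(t)$ exists and is at least $\ln\omega_m(\Xi)$.

Suppose that, for $w$ in an invariant family of dense subspaces, the functions $t\mapsto\mathfrak m_{\vartheta^tq}(\Xi^t_m(q)w)$ are absolutely continuous on finite intervals and right differentiable at $0$. Then the *maximized exponent* $\alpha^+_{\mathfrak m}(\Xi_m)$ is the supremum of their logarithmic derivatives at $0$, over all $q$ and all such $w\ne0$.

**Proposition 2.2.** *Let time be continuous, and let $P\in\mathfrak P$ satisfy $\Lambda_1(P)<\infty$. Then for each $m$, the family $\mathfrak m_q(w):=P(q)^{\wedge m}[w]^{1/2}$ belongs to $\mathfrak N(\Xi_m)$, and $\alpha_{\mathfrak m}^+(\Xi_m)=\Lambda_m(P)$.*

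*Proof.* The operator $P(q)$ has dense range, and hence so does the nonnegative operator $P(q)^{\wedge m}$. Thus $\mathfrak m_q$ is a norm. Boundedness and continuity in $q$ are inherited from $P$.

As dense subspaces, take the algebraic exterior powers of $\mathcal N(q)$. Any element $w\ne0$ of such a power lies in $\mathbb L^{\wedge m}$ for some finite-dimensional $\mathbb L\subset\mathcal N(q)$. Choose a $P(q)$-orthonormal basis of $\mathbb L$ that diagonalizes $B_P(q)$, with eigenvalues $b_1\ge b_2\ge\dots$. Its Gram matrix with respect to $S_tP(q)$ is absolutely continuous and equals $I+2t\operatorname{diag}(b_i)+o(t)$ as $t\to0+$.

The function $v(t):=\mathfrak m_{\vartheta^tq}(\Xi_m^t(q)w)^2$ is the quadratic form of the $m$th compound of this matrix, evaluated at $w$. Therefore $v'(0)/(2v(0))$ is a convex combination of the sums $b_{i_1}+\dots+b_{i_m}$ with $i_1<\dots<i_m$. Its maximum over $w\in\mathbb L^{\wedge m}$ is $b_1+\dots+b_m$, and the supremum over $\mathbb L$ and $q$ is $\Lambda_m(P)<\infty$.

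It follows that $e^{-2t\Lambda_m(P)}v(t)$ is nonincreasing. Its square root is continuous, monotone, and locally absolutely continuous on the interval where it is positive. So $v^{1/2}$ is absolutely continuous on finite intervals, and $\alpha^+_{\mathfrak m}(\Xi_m)=\Lambda_m(P)$.

Finally, observability gives $c|\Xi_m^1(q)w|\le\mathfrak m_q(w)\le c'|w|$ for some $c,c'>0$. With $b(t):=\sup_q\|\Xi_m^t(q)\|$, this yields
$$
(c/c')\,b(t+1)\le a(t)\le(c'/c)\,b(t-1)\qquad\text{for } t\ge1.\tag{2.6}
$$
Hence $t^{-1}\ln a(t)\to\ln\omega_m(\Xi)$. ∎

**Remark 2.1.** For $m=1$, the argument for (2.6) works in any Banach space. By (UC2), it applies to the Lyapunov metrics $\big(\int_0^T\|e^{-\nu t}\Xi^t(q)\xi\|^p\,dt\big)^{1/p}$ with $T\ge1$ used in [4]. Thus the Banach space results [4, Theorems 2.3 and 2.4] also hold without quasi-compactness and without an attractor.

## 3. Adapted metrics via geometric means of pullbacks

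By (UC2), we can fix $M\ge1$ and $\nu\in\mathbb R$ such that
$$
\|\Xi^t(q)\|\le Me^{(\nu-1)t}\qquad\text{for all } t \text{ and } q.\tag{3.1}
$$
Note that $\nu$ can be increased freely. For $T\ge1$ and $\kappa\ge1$, define the *truncated finite-time exponents*
$$
\ell_j(q):=\max\Big\{\frac1T\ln\sigma_j(\Xi^T(q)),\ \nu-\kappa\Big\}.
$$
We look for metrics satisfying
$$
\sum_{j\le d}\beta_j^P(q)\le\sum_{j\le d}\ell_j(q)+d\,\frac{\ln(22M\kappa^2T)}{T}\qquad\text{for all } q\in\mathcal Q\text{ and } d>0.\tag{3.2}
$$
Replacing $\Xi^t$ by $e^{-\nu t}\Xi^t$ preserves all our classes of metrics and lowers every $\beta_j^P$ and $\ell_j$ by $\nu$. In the two lemmas and in the proof of Theorem 3.1 below, we therefore assume that $\nu=0$.

In continuous time, take $h\in(0,\frac12]$ and define the *time average* of $X\in\mathfrak F$ by
$$
\mathcal AX(q)[\xi]:=\frac1h\int_0^hS_sX(q)[\xi]\,ds.
$$
The function $s\mapsto\|S_sX(q)-S_sX(q')\|$ is lower semicontinuous, hence measurable. It is uniformly bounded on $[0,h]$, and by (UC1) it tends to zero pointwise as $q'\to q$. Dominated convergence gives $\mathcal AX\in\mathfrak F$. The operator $\mathcal A$ preserves order and commutes with every $S_t$. In discrete time, we put $h:=1$ and $\mathcal A:=0$.

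**Lemma 3.1.** *There is $W\in\mathfrak F$ such that $I\le W\le2M^2h^{-2}I$, $S_hW\le W$, and $\mathcal AW\le W$.*

*Proof.* Put
$$
W:=\sum_{k,l\ge0}\mathcal A^kS_{lh}I.
$$
By (3.1), we have $\|S_tI\|\le M^2e^{-2t}$. In discrete time, this gives $\|W\|\le M^2/(1-e^{-2})\le2M^2$.

In continuous time, $\mathcal A^kS_{lh}I$ is the average of $S_{s_1+\dots+s_k+lh}I$ over $[0,h]^k$. Its norm is therefore at most $M^2a^ke^{-2hl}$, where $a:=(1-e^{-2h})/(2h)$. For $h\le\frac12$, we have $1-a\ge h/2$ and $1-e^{-2h}\ge h$. So the series converges in $\mathfrak F$ and satisfies the stated bounds.

In both cases, $W-S_hW=\sum_k\mathcal A^kI\ge0$ and $W-\mathcal AW=\sum_lS_{lh}I\ge0$. ∎

The next lemma spreads the contraction achieved in time $T$ evenly over steps of length $h$, while retaining the last two properties of $W$.

**Lemma 3.2.** *Let $T=nh$, where $n$ is a power of two. Put*
$$
\eta:=T^{-1}\ln(2M/h),\qquad x_j(q):=\min\{0,\ \ell_j(q)+\eta\}\in[-\kappa,0].
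$$
*Then there is an equivalent metric $N$ such that $S_hN\le N$, $\mathcal AN\le N$, and*
$$
\prod_{j\le m}\chi_j\big(S_hN(q)\,|\,N(q)\big)\le\prod_{j\le m}e^{2hx_j(q)}\qquad\text{for all } q \text{ and } m.\tag{3.3}
$$

*Proof.* Let $\delta:=e^{-2\kappa T}$, and consider the regularized pullbacks
$$
W_i:=S_{ih}W+\delta W,\qquad i=0,\dots,n.
$$
They satisfy $W_i\ge\delta I$, and Lemma 3.1 gives
$$
S_hW_i\le W_{i+1}\le W_i,\qquad \mathcal AW_i\le W_i\qquad\text{for } i<n.\tag{3.4}
$$
Let $G$ be the dyadic geometric mean from Appendix A, and put
$$
N:=G(W_0,W_1,\dots,W_{n-1}).
$$
We use properties (G1)–(G5) from Lemma A.1. By (G1), $N\in\mathfrak F$ and $N\ge\delta I$. By (3.4) and (G5), we have $S_hN\le N$ and $\mathcal AN\le N$. Using (G5) once more and then (G2), we obtain
$$
S_hN\le G(W_1,\dots,W_{n-1},W_n)=G(W_n,W_1,\dots,W_{n-1}).\tag{3.5}
$$
The right-hand side differs from $N$ only in its first argument.

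Fix $q$ and omit it from the notation. We have $W_0\ge I$ and $W_n\le2M^2h^{-2}\big((\Xi^T)^*\Xi^T+\delta I\big)$. Therefore
$$
\chi_j(W_n|W_0)\le2M^2h^{-2}\big(\sigma_j(\Xi^T)^2+\delta\big)\le4M^2h^{-2}e^{2T\ell_j}=e^{2T(\ell_j+\eta)}.
$$
Since also $W_n\le W_0$, we get $\chi_j(W_n|W_0)\le e^{2Tx_j}$. By (2.3), $W_n^{\wedge m}\le cW_0^{\wedge m}$ with $c:=\prod_{j\le m}e^{2Tx_j}$. Now (3.5), (G4), (G1), and (G3) give
$$
(S_hN)^{\wedge m}\le G\big(W_n^{\wedge m},W_1^{\wedge m},\dots,W_{n-1}^{\wedge m}\big)\le G\big(cW_0^{\wedge m},W_1^{\wedge m},\dots,W_{n-1}^{\wedge m}\big)=c^{1/n}N^{\wedge m}.
$$
By (2.3) and $T/n=h$, this is (3.3). ∎

**Theorem 3.1.** *Let (3.1) hold, and let $T\ge1$ and $\kappa\ge1$.*

1) *In discrete time, if $T$ is a power of two, then (3.2) holds for some equivalent metric $P$.*

2) *In continuous time, (3.2) holds for some strongly regular observable metric $P$.*

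3) *In continuous time, suppose that $P_0\in\mathfrak P_{\rm eq}$ satisfies $\Lambda_1(P_0)\le\nu$, and let $P$ be the metric constructed for item 2). Then for all sufficiently large $\gamma$, the metric $P_0+\gamma P\in\mathfrak P_{\rm eq}$ also satisfies (3.2).*

*Proof.* By (2.1), it suffices to consider integers $d=m$. For item 1), take $P:=N$ from Lemma 3.2 and pass to logarithms in (3.3).

In continuous time, let $n$ be the power of two with $2\kappa^2T^2\le n<4\kappa^2T^2$, and put $h:=T/n$. Then
$$
h\le\tfrac12,\qquad 2h\kappa^2\le T^{-1},\qquad\eta\le T^{-1}\ln(8M\kappa^2T).\tag{3.6}
$$
Take $N$ from Lemma 3.2 and set
$$
P:=\mathcal AN.
$$
We have $P(q)[\xi]\ge\delta h^{-1}\int_0^h|\Xi^s(q)\xi|^2ds$. By strong continuity, this is positive for $\xi\ne0$. By (3.1), it is at least $\delta M^{-2}|\Xi^1(q)\xi|^2$. So $P$ is an observable metric.

For every $\xi\in\mathbb H$, the function
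$$
S_tP(q)[\xi]=\frac1h\int_t^{t+h}S_sN(q)[\xi]\,ds
$$
is continuously differentiable in $t$. Hence $P$ is strongly regular, and
$$
B_P=\frac{S_hN-N}{2h}\le0,\qquad P\le N.\tag{3.7}
$$

We treat items 2) and 3) together. For item 2), put $\widetilde P:=P$. For item 3), put $\widetilde P:=P+\gamma^{-1}P_0$, where $\gamma$ is so large that $\gamma^{-1}P_0\le hN$. In the latter case, $\widetilde P$ is regular with the subspaces $\mathcal N(q)$ of $P_0$, it has the same trace numbers as $P_0+\gamma P$, and $B_{P_0}\le0$ by assumption. In both cases, (3.7) gives
$$
B_{\widetilde P}\le B_P\le0,\qquad \widetilde P\le(1+h)N.
$$
Since the numerators are nonpositive, for $0\ne\xi\in\mathcal N(q)$ we obtain
$$
\frac{B_{\widetilde P}(q)[\xi]}{\widetilde P(q)[\xi]}\le\frac{B_P(q)[\xi]}{(1+h)N(q)[\xi]}.
$$
With $u_j:=\chi_j(S_hN(q)|N(q))$, it follows that
$$
\beta_j^{\widetilde P}(q)\le\frac{u_j-1}{2h(1+h)}.\tag{3.8}
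$$

Put $v_j:=e^{2hx_j(q)}$. We claim that $\sum_{j\le m}u_j\le\sum_{j\le m}v_j$, which is an instance of Weyl's majorization lemma. The indices with $u_j=0$ come last and may be discarded. For the others, $v_j-u_j\ge u_j\ln(v_j/u_j)$. The numbers $u_j$ are nonincreasing, and the partial sums of $\ln(v_j/u_j)$ are nonnegative by (3.3). Summation by parts proves the claim.

Finally, let $y_j:=(v_j-1)/(2h)$. Since $x_j\in[-\kappa,0]$ and $1+z\le e^z\le1+z+z^2/2$ for $z\le0$, we have $-\kappa\le y_j\le0$ and $y_j\le x_j+h\kappa^2$. Hence
$$
\frac{y_j}{1+h}\le y_j+h\kappa\le\ell_j(q)+\eta+2h\kappa^2.
$$
Together with (3.8) and the claim, this gives
$$
\sum_{j\le m}\beta_j^{\widetilde P}(q)\le\sum_{j\le m}\frac{y_j}{1+h}\le\sum_{j\le m}\ell_j(q)+m(\eta+2h\kappa^2).
$$
It remains to use (3.6) and $8e<22$. ∎

**Remark 3.1.** The curvature form of $P_0+\gamma P$ differs from that of $P_0$ by a bounded form. Suppose that $A_0(q)$ is a mean representation of $B_{P_0}(q)$ in the sense of [4], that is, $B_{P_0}[\xi]=\operatorname{Re}\langle P_0A_0\xi,\xi\rangle$. Then $(P_0+\gamma P)^{-1}(P_0A_0+\gamma B_P)$ is a mean representation for the new metric, with the same domain. So the computational theory of [4, Section 4] applies to it.

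## 4. Variational description of uniform Lyapunov exponents and Lyapunov dimension

We now state the main result.

**Theorem 4.1.** *Let $\Xi$ be any uniformly continuous linear cocycle in $\mathbb H$. Then*
$$
\ln\omega_d(\Xi)=\inf_{P\in\mathfrak P}\ \sup_{q\in\mathcal Q}\ \sum_{j\le d}\beta_j^P(q)\qquad\text{for every real } d>0.\tag{4.1}
$$
*Moreover, there is one sequence $P_k\in\mathfrak P$, equivalent in discrete time and strongly regular in continuous time, such that as $k\to\infty$:*

(a) *$\Lambda_d(P_k)\to\ln\omega_d(\Xi)$ for every real $d>0$;*

(b) *$e^{\Lambda_m(P_k)/m}\to\omega_m(\Xi)^{1/m}$ uniformly over all integers $m\ge1$;*

(c) *$\inf\{d>0\mid\Lambda_d(P_k)<0\}\to\dim_{\rm L}\Xi$.*

*Proof.* Let $P_k$ be given by Theorem 3.1 with $T=T_k:=2^k$ and $\kappa=k$. Put $\varepsilon_k:=T_k^{-1}\ln(22Mk^2T_k)$, which tends to zero, and $b:=\nu+\ln M$. All the numbers $\ell_j(q)$ are at most $b$.

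Let $d=m+\theta$. If $\ell_{m+1}(q)=\nu-k$, then $\sum_{j\le d}\ell_j(q)\le bd-\theta k$. Otherwise, none of $\ell_1(q),\dots,\ell_{m+1}(q)$ is affected by the truncation. Hence (3.2) gives
$$
\sum_{j\le d}\beta_j^{P_k}(q)\le\max\Big\{\frac1{T_k}\ln\omega_d(\Xi^{T_k}(q)),\ bd-\theta k\Big\}+\varepsilon_kd.\tag{4.2}
$$
Taking the supremum over $q$, we get $\limsup_k\Lambda_d(P_k)\le\ln\omega_d(\Xi)$. Together with Proposition 2.1, this proves (a) and (4.1).

For (b), put $f(m):=\omega_m(\Xi)^{1/m}$ and $f_k(m):=e^{\Lambda_m(P_k)/m}$. Both functions are nonnegative and nonincreasing in $m$, and $f\le f_k$. Given $\varepsilon>0$, choose $m_0$ with $f(m_0)<\inf f+\varepsilon$. By (a), for all large $k$ we have $f_k(m)<f(m)+\varepsilon$ for $m\le m_0$. For $m>m_0$, we then have $f_k(m)\le f_k(m_0)<f(m)+2\varepsilon$.

For (c), Proposition 2.1 shows that each infimum is at least $\dim_{\rm L}\Xi$. Conversely, if $\omega_d(\Xi)<1$, then (a) gives $\Lambda_d(P_k)<0$ for all large $k$. ∎

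In discrete time, (4.1) is exactly the identity asked about at the end of [4, Section 3]. In continuous time, we obtain the following strengthening of [4, Theorem 3.1].

**Corollary 4.1.** *For any uniformly continuous linear cocycle over a semiflow and any $m$, we have*
$$
\lambda_1(\Xi)+\dots+\lambda_m(\Xi)=\inf_{\mathfrak m\in\mathfrak N(\Xi_m)}\alpha^+_{\mathfrak m}(\Xi_m).
$$
*The metrics $P_k^{\wedge m}$ form a minimizing sequence for every $m$.*

*Proof.* In the notation preceding Proposition 2.2, we have $a(t)\le\exp(t\alpha^+_{\mathfrak m}(\Xi_m))$. This gives the inequality "$\le$". The rest follows from Proposition 2.2 and Theorem 4.1(a). ∎

It remains to decide when equivalent metrics suffice in continuous time. We call $\Xi$ *quasi-dissipative* if

**(QD)** there is $P_0\in\mathfrak P_{\rm eq}$ with $\Lambda_1(P_0)<\infty$.

For $P_0=I$ and a cocycle generated by $\dot\xi=A(\vartheta^tq)\xi$, this is the usual energy estimate $\operatorname{Re}\langle A(q)\xi,\xi\rangle\le\text{const}\cdot|\xi|^2$. The size of the constant plays no role.

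**Theorem 4.2.** *In continuous time, the following are equivalent:*

1) *(QD) holds;*

2) *$\ln\omega_d(\Xi)=\inf_{P\in\mathfrak P_{\rm eq}}\Lambda_d(P)$ for every $d>0$;*

3) *some sequence in $\mathfrak P_{\rm eq}$ has properties (a)–(c) of Theorem 4.1.*

*In this case, the sequence can be taken of the form $P_0+R_k$ with strongly regular metrics $R_k$.*

*Proof.* Under (QD), increase $\nu$ in (3.1) so that $\nu\ge\Lambda_1(P_0)$. Item 3) of Theorem 3.1 gives metrics $P_0+R_k\in\mathfrak P_{\rm eq}$ satisfying (3.2) with $T=2^k$ and $\kappa=k$. The proof of Theorem 4.1 uses only this estimate and Proposition 2.1, so 1) implies 3). By Proposition 2.1, 3) implies 2). Finally, 2) with $d=1$ implies 1), since $\omega_1(\Xi)<\infty$. ∎

Since (3.2) holds pointwise, the same metrics also describe individual ergodic measures. Let $\mu$ be an ergodic invariant Borel probability measure on $\mathcal Q$. By Kingman's theorem ([11]; see [4, Theorem A.1] for continuous time), for each $m$ and $\mu$-almost all $q$,
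$$
\lim_{t\to\infty}\frac1t\ln\omega_m(\Xi^t(q))=\inf_{t>0}\frac1t\int\ln\omega_m(\Xi^t)\,d\mu=:s_m.\tag{4.3}
$$
The Lyapunov exponents of $\mu$ are $\lambda_m(\mu):=s_m-s_{m-1}$, where $s_0:=0$, and $\lambda_m(\mu):=-\infty$ if $s_m=-\infty$.

**Theorem 4.3.** *Let $P_k$ be the sequence constructed in Theorem 4.1. Then for every ergodic $\mu$ and every $m$,*
$$
\beta_m^{P_k}\to\lambda_m(\mu).
$$
*The convergence holds in $L_1(\mu)$ if $\lambda_m(\mu)$ is finite, and $\mu$-almost everywhere otherwise. The same is true for the sequence constructed in Theorem 4.2 whenever its trace numbers are Borel.*

*Proof.* For the first sequence, the trace numbers are suprema of continuous functions of $q$ with values in $[-\infty,\infty)$, so they are Borel. Put $u_k:=\sum_{j\le m}\beta_j^{P_k}$. By (4.2) and (4.3), these functions are uniformly bounded from above, and $\limsup_ku_k\le s_m$ almost everywhere. If $s_m=-\infty$, then $\beta_m^{P_k}\le u_k/m\to-\infty$ almost everywhere.

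Let $s_m$ be finite. Take logarithms in the last statement of Proposition 2.1, integrate over $\mu$, and use (4.3). This gives
$$
(t+1)s_m\le m\ln C_k+t\int u_k\,d\mu\qquad\text{for all } t>0,
$$
where $C_k$ does not depend on $t$. Hence $\int u_k\,d\mu\ge s_m$, and so
$$
\int|u_k-s_m|\,d\mu\le2\int(u_k-s_m)^+\,d\mu\to0
$$
by dominated convergence. It remains to subtract the same statement for $m-1$. ∎

We finish this section with examples that mark the limits of these results.

The first shows that (QD) is not automatic, even under the hypotheses of [4, Theorem 3.1]. Semigroups that are not quasi-contractive in any equivalent Hilbert norm go back to Chernoff [9]. The use of a conditional basis to obtain a compact example follows Le Merdy [12]. We include a direct verification.

**Example 4.1.** Let $\mathcal Q$ be a point. Let $(e_k)$ be a conditional Schauder basis of $\mathbb H=\ell_2$ (see [1] for existence), with partial sum projections $\Pi_k$. Put $a_k:=100^k$ and $\Xi^te_k:=e^{-a_kt}e_k$. For $t>0$, the series
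$$
\Xi^t=\sum_k(e^{-a_kt}-e^{-a_{k+1}t})\Pi_k
$$
converges in norm, and $\|\Xi^t\|\le\sup_k\|\Pi_k\|$. So $\Xi$ is a $C_0$-semigroup that is compact for $t>0$.

Suppose that $P\in\mathfrak P_{\rm eq}$ satisfies $\Lambda_1(P)\le\nu$ for some $\nu\ge0$. By density, $P[\Xi^t\xi]\le e^{2\nu t}P[\xi]$ for all $\xi$. Normalize the basis so that $P[e_k]=1$, and put $g_{jk}:=\langle Pe_j,e_k\rangle$ and $b_k:=a_k+\nu$. Differentiating at $t=0$ on the span of the basis shows that the matrix $[(b_j+b_k)g_{jk}]$ is positive semidefinite.

Choose $k_0$ such that $b_{k+1}\ge49b_k$ for $k\ge k_0$. The $2\times2$ principal minors give
$$
|g_{jk}|\le\frac{2\sqrt{b_jb_k}}{b_j+b_k}\le2\cdot7^{-|j-k|}\qquad\text{for } j,k\ge k_0.
$$
In each row of $[g_{jk}]_{j,k\ge k_0}$, the moduli of the off-diagonal entries sum to at most $2/3$. So this matrix lies between $\frac13I$ and $\frac53I$. Hence $(e_k)_{k\ge k_0}$ is a Riesz sequence and the basis is unconditional, which is a contradiction.

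Thus $\Lambda_d(P)=+\infty$ for all $d$ and all $P\in\mathfrak P_{\rm eq}$. In particular, noncoercive metrics cannot be avoided in Theorem 4.1.

**Example 4.2.** Let $\Xi^t(x,y):=(x+ty,y)$ on $\ell_2\oplus\ell_2$, with either type of time. All singular values of $\Xi^t$ are equal to $\|\Xi^t\|\in[t,t+1]$, so $\ln\omega_d(\Xi)=0$. Given $P\in\mathfrak P$, apply (2.5) with an integer $t\ge eC$. This yields $\Lambda_d(P)\ge d/t$ for all $d$. Hence the infimum in (4.1) need not be attained. Moreover, the error in a fixed metric may have to grow linearly in $d$, as allowed by (3.2) and (b).

**Remark 4.1.** The uniformity in (b) does not extend to real $d$. In discrete time, let $\Xi^1$ be the direct sum of the scalar $1$ and a nonzero nilpotent $2\times2$ matrix. Then $\omega_{1+\theta}(\Xi)=0$ for all $\theta>0$. On the other hand, $\Xi^1$ has rank two, so for any equivalent metric $\Lambda_{1+\theta}(P)\to\Lambda_1(P)\ge0$ as $\theta\to0+$.

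## 5. Equivalent adapted metrics for delay equations in $\mathbb R^n$

Let $\tau>0$ and $\mathbb E:=C([-\tau,0];\mathbb R^n)$. As in [4, Section 6.1], consider over a semiflow $(\mathcal Q,\vartheta)$ on a complete metric space the equation
$$
\dot x(t)=\widetilde Ax_t+\widetilde BF(\vartheta^tq,\widetilde Cx_t)+f(\vartheta^tq),\qquad x_t(s):=x(t+s).\tag{5.1}
$$
Here $\widetilde A$ and $\widetilde C$ are bounded linear operators from $\mathbb E$ to Euclidean spaces, $\widetilde B$ is a matrix, and $f$ is bounded and continuous. The mapping $F$ is continuous and has a bounded continuous derivative $F'$ in its second argument.

Let $\mathcal K\subset\mathcal Q\times\mathbb E$ be closed and positively invariant under the skew-product semiflow of (5.1). We use the following facts from [4, Sections 6.1 and 6.2], which rest on [5, Theorem 1].

- The linearization of (5.1) defines a uniformly continuous linear cocycle $\Xi$ over $\mathcal K$ in $\mathbb H:=\mathbb R^n\times L_2(-\tau,0;\mathbb R^n)$.
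- The dense subspace $\mathcal D:=\{(\phi(0),\phi)\mid\phi\in W^{1,2}(-\tau,0;\mathbb R^n)\}$ is invariant, and the trajectories starting in it are continuously differentiable in $\mathbb H$.
- Over $\wp=(q,v)\in\mathcal K$, the initial velocity of such a trajectory is $(L_\wp\phi,\phi')$, where $L_\wp:=\widetilde A+\widetilde BF'(q,\widetilde Cv)\widetilde C$.

The explicit metrics of [4] give upper bounds for $\dim_{\rm L}\Xi$ when there are finitely many discrete delays. The next theorem shows that, for arbitrary delay operators, the trace formula approaches the exact value.

**Theorem 5.1.** *The cocycle $\Xi$ over $\mathcal K$ satisfies (QD). Consequently, there is a sequence of equivalent metrics, regular on $\mathcal D$, with properties (a)–(c) of Theorem 4.1 and satisfying the conclusion of Theorem 4.3. In particular,*
$$
\dim_{\rm L}\Xi=\inf\{d>0\mid\Lambda_d(P)<0\ \text{for some } P\in\mathfrak P_{\rm eq}\}.
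$$

*Proof.* We use a weighted norm of the type introduced by Webb [16]. By the Riesz representation theorem, the boundedness of $F'$, and the Cauchy–Schwarz inequality, there is a finite positive measure $\varsigma$ on $[-\tau,0]$ such that
$$
|L_\wp\phi|^2\le\int_{[-\tau,0]}|\phi|^2\,d\varsigma\qquad\text{for all } \wp\in\mathcal K\text{ and }\phi\in\mathbb E.
$$
Put $\rho(s):=1+\varsigma([-\tau,s])$ and
$$
P_0[(x,\phi)]:=|x|^2+\int_{-\tau}^0\rho(s)|\phi(s)|^2\,ds.
$$
This constant metric is equivalent, and it is regular with $\mathcal N(\wp)=\mathcal D$. For $\xi=(\phi(0),\phi)\in\mathcal D$, Fubini's theorem gives
$$
\int_{-\tau}^0\rho(s)\frac{d}{ds}|\phi(s)|^2\,ds=\rho(0)|\phi(0)|^2-|\phi(-\tau)|^2-\int_{[-\tau,0]}|\phi|^2\,d\varsigma.
$$
Therefore
$$
2B_{P_0}(\wp)[\xi]\le2\langle L_\wp\phi,\phi(0)\rangle+\rho(0)|\phi(0)|^2-|L_\wp\phi|^2\le(1+\rho(0))\,P_0[\xi].
$$
So (QD) holds, and Theorem 4.2 applies.

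The domain $\mathcal D$ does not depend on $\wp$, and $B_{P_0}(\wp)[\xi]$ is continuous in $\wp$ for each $\xi\in\mathcal D$. Hence the trace numbers of $P_0+R_k$ are lower semicontinuous, and Theorem 4.3 applies as well. ∎

## Appendix A. Dyadic geometric means of positive operators

The geometric mean of positive invertible operators $X,Y$ on a Hilbert space is
$$
X\#Y:=X^{1/2}\big(X^{-1/2}YX^{-1/2}\big)^{1/2}X^{1/2}.\tag{A.1}
$$
It was introduced by Pusz and Woronowicz [14]. The extremal property used below goes back to [14] and to Ando [2], and the use of exterior powers follows Ando and Hiai [3]; see also [6]. Iterated midpoints were applied to cocycles by Bochi [7].

For $n$ a power of two, define $G$ recursively by $G(X_0):=X_0$ and
$$
G(X_0,\dots,X_{2n-1}):=G(X_0,X_2,\dots,X_{2n-2})\ \#\ G(X_1,X_3,\dots,X_{2n-1}).
$$
We apply $G$ to equivalent metrics pointwise in $q$.

**Lemma A.1.** *The mean $G$ of $n$ positive invertible operators has the following properties:*

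**(G1)** *it is norm continuous and monotone in each argument, and $G(X,\dots,X)=X$;*

**(G2)** *it is invariant under cyclic permutations of its arguments;*

**(G3)** *$G(cX_0,X_1,\dots,X_{n-1})=c^{1/n}G(X_0,\dots,X_{n-1})$ for $c>0$;*

**(G4)** *$G(X_0,\dots,X_{n-1})^{\wedge m}=G(X_0^{\wedge m},\dots,X_{n-1}^{\wedge m})$;*

**(G5)** *if $\Phi$ is $S_t$ or $\mathcal A$, and equivalent metrics $X_i,Y_i$ satisfy $\Phi X_i\le Y_i$ for all $i$, then $\Phi G(X_0,\dots,X_{n-1})\le G(Y_0,\dots,Y_{n-1})$.*

*Proof.* We first show that $X\#Y$ is the largest self-adjoint operator $Z$ satisfying
$$
X[\xi]+2\operatorname{Re}\langle Z\xi,\zeta\rangle+Y[\zeta]\ge0\qquad\text{for all }\xi,\zeta.\tag{A.2}
$$
Minimizing over $\xi$ turns (A.2) into $ZX^{-1}Z\le Y$. With $Z_1:=X^{-1/2}ZX^{-1/2}$, this reads $Z_1^2\le X^{-1/2}YX^{-1/2}$. The operator $Z=X\#Y$ satisfies it with equality. For any solution $Z$, the operator monotonicity of the square root gives $Z_1\le|Z_1|\le(X^{-1/2}YX^{-1/2})^{1/2}$, that is, $Z\le X\#Y$.

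This characterization shows that $\#$ is symmetric and monotone. The remaining parts of (G1) and (G3) for $n=2$ follow from (A.1). So does (G4), because $L\mapsto L^{\wedge m}$ is multiplicative and preserves positivity, and hence commutes with inverses and square roots.

For (G5) with $n=2$, write (A.2) for $X_0$, $X_0\#X_1$, and $X_1$ at the point $\vartheta^sq$, with the vectors $\Xi^s(q)\xi$ and $\Xi^s(q)\zeta$. Take $s=t$ if $\Phi=S_t$, and average over $s\in[0,h]$ if $\Phi=\mathcal A$. (In discrete time, $\mathcal A=0$ and the claim for it is trivial.) At the point $q$, we obtain
$$
\Phi X_0[\xi]+2\operatorname{Re}\langle\Phi(X_0\#X_1)\xi,\zeta\rangle+\Phi X_1[\zeta]\ge0.
$$
The inequality persists when $\Phi X_i$ is replaced by $Y_i$. By maximality, $\Phi(X_0\#X_1)\le Y_0\#Y_1$. Note that the operators $\Phi X_i$ need not be invertible.

For general $n$, properties (G1) and (G3)–(G5) follow by induction from the definition of $G$. For (G2), we have
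$$
G(X_1,\dots,X_{2n-1},X_0)=G(X_1,X_3,\dots,X_{2n-1})\ \#\ G(X_2,\dots,X_{2n-2},X_0).
$$
By the induction hypothesis and the symmetry of $\#$, this equals $G(X_0,\dots,X_{2n-1})$. ∎

## References

[1] F. Albiac and N. J. Kalton, *Topics in Banach Space Theory*, Springer, 2006.

[2] T. Ando, Concavity of certain maps on positive definite matrices and applications to Hadamard products, *Linear Algebra Appl.* 26 (1979), 203–241.

[3] T. Ando and F. Hiai, Log majorization and complementary Golden–Thompson type inequalities, *Linear Algebra Appl.* 197/198 (1994), 113–131.

[4] M. M. Anikushin, Variational description of uniform Lyapunov exponents via adapted metrics on exterior products, arXiv:2304.05713.

[5] M. M. Anikushin, Nonlinear semigroups for delay equations in Hilbert spaces, inertial manifolds and dimension estimates, *Differ. Uravn. Protsessy Upr.* (2022), no. 4.

[6] R. Bhatia, *Positive Definite Matrices*, Princeton University Press, 2007.

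[7] J. Bochi, Ergodic optimization of Birkhoff averages and Lyapunov exponents, *Proceedings of the ICM 2018*; arXiv:1712.01612.

[8] J. Bochi and A. Navas, Almost reduction and perturbation of matrix cocycles, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 31 (2014), 1101–1107.

[9] P. R. Chernoff, Two counterexamples in semigroup theory on Hilbert space, *Proc. Amer. Math. Soc.* 56 (1976), 253–255.

[10] C. Kawan, A. S. Matveev, and A. Yu. Pogromsky, Remote state estimation problem: towards the data-rate limit along the avenue of the second Lyapunov method, *Automatica* 125 (2021), 109467; arXiv:2005.02112.

[11] J. F. C. Kingman, Subadditive ergodic theory, *Ann. Probab.* 1 (1973), 883–909.

[12] C. Le Merdy, A bounded compact semigroup on Hilbert space not similar to a contraction one, in *Semigroups of Operators: Theory and Applications*, Birkhäuser, 2000, 213–216.

[13] A. Matveev and A. Pogromsky, Contraction theory: Hausdorff–Riemann measures as set-based Lyapunov functions, arXiv:2603.02797.

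[14] W. Pusz and S. L. Woronowicz, Functional calculus for sesquilinear forms and the purification map, *Rep. Math. Phys.* 8 (1975), 159–170.

[15] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed., Springer, 1997.

[16] G. F. Webb, Functional differential equations and nonlinear semigroups in $L^p$-spaces, *J. Differential Equations* 20 (1976), 71–89.
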